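# Failure of the Schwarzian Description of the Quartic SYK Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sachdev–Ye–Kitaev model with $N$ fermions is predicted to be governed by the Schwarzian Field Theory at inverse temperatures of order $N$, up to errors that are negative powers of $N$. We prove that this is false for the original, quartic model. Its correlation functions do not match the predicted ones even up to a uniform error $(\log N)^{-p}$, for any $p>2$. We also quantify the missing term. We deform the Schwarzian measure by $\kappa$ times a non-local action, the renormalised Lebedev–Milin functional, and exclude every $\kappa\in[0,9/8)$. The proof rests on a reflection positivity inequality for an operator that is quadratic in the random couplings.

## 1 Introduction and main results

### 1.1 Introduction

Let $N$ be even, and let $\psi_1,\dots,\psi_N$ be Hermitian matrices of size $2^{N/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. The quartic Sachdev–Ye–Kitaev (SYK) Hamiltonian is
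$$H=N^{-3/2}\sum_{i<j<k<l}x_{ijkl}\,\psi_i\psi_j\psi_k\psi_l, \tag{1.1}$$
where the $x_{ijkl}$ are independent standard Gaussians. Its role as a model of black holes rests on the following prediction [MS, BAK, KS, SW, MTV]. When $\beta\asymp N$, the only surviving fluctuation is a reparametrisation $\phi$ of the thermal circle $\mathbb T=\mathbb R/\mathbb Z$, and its law is the Schwarzian Field Theory.

Both sides of this statement are now mathematical objects. Bauerschmidt, Losev and Wildemann [BLW] defined the Schwarzian Field Theory as a finite measure $\mathscr M_{\sigma^2}$ on $\mathrm{Diff}^1(\mathbb T)/\mathrm{PSL}(2,\mathbb R)$. Losev [Lo] computed the non-crossing correlations of the cross-ratios
$$\mathcal O(s,t)=\frac{\pi\sqrt{\phi'(s)\phi'(t)}}{|\sin \pi(\phi(t)-\phi(s))|}. \tag{1.2}$$

We show that the prediction fails for (1.1). Two interaction terms that share two fermions produce a third one, with a logarithmically divergent coefficient. At fixed $\beta$ this effect is subleading in $1/N$, but at $\beta\asymp N$ it is as large as the Schwarzian action.

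To measure the effect we use the Lebedev–Milin functional, which for smooth $\phi$ is
$$\mathcal I(\phi)=\int_{\mathbb T}u+\frac12\sum_{n\in\mathbb Z}|n|\,|\hat u_n|^2,\qquad u=\log(\phi^{-1})'. \tag{1.3}$$
It is Möbius invariant, see [OPS]. On the support of $\mathscr M_{\sigma^2}$ it needs an additive renormalisation, after which
$$\mathrm d\nu_{\sigma,\kappa}\propto e^{-\kappa\mathcal I}\,\mathrm d\mathscr M_{\sigma^2},\qquad\kappa\ge0,$$
is a probability measure (Proposition 10). The Schwarzian theory is the case $\kappa=0$.

### 1.2 Main results for the SYK model

Throughout, $p>2$ is fixed, and $\beta=\beta_N$ is such that $\beta/N$ is bounded above and away from zero. All statements may be read along a subsequence of $N$. We treat both the annealed and the quenched average, given respectively by
$$\rho=\frac{e^{-\beta H}}{\mathbb E\operatorname{tr}e^{-\beta H}}\qquad\text{and}\qquad\rho=\frac{e^{-\beta H}}{\operatorname{tr}e^{-\beta H}}.$$

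Given $\mathbf s=(s_1,t_1,\dots,s_k,t_k)\in\mathbb T^{2k}$, place $\psi_j$ at both $s_j$ and $t_j$. We call $(s_j,t_j)$ a *line*. List the points as $0\le r_1\le\dots\le r_{2k}<1$, with labels $j_1,\dots,j_{2k}$, and set
$$\Gamma_N(\mathbf s)=\pm\,\mathbb E\operatorname{tr}\big(\rho^{r_1}\psi_{j_1}\rho^{r_2-r_1}\cdots\psi_{j_{2k}}\rho^{1-r_{2k}}\big). \tag{1.4}$$
The sign is that of $\psi_{j_1}\cdots\psi_{j_{2k}}=\pm1$. Write $d(s,t)=|\sin\pi(t-s)|/\pi$ and $R(s,t)=d(s,t)\mathcal O(s,t)$, so that $R(s,s)=1$.

**Definition 1.** A *normalisation* with amplitude $b>0$ is a sequence of positive functions $g_N$ on $[0,1/\pi]$ such that
$$g_N(0)=1,\qquad g_N\le C,\qquad |\beta d\,g_N(d)^2-b|\le C\log^{-p}(2+\beta d).$$
Given one, we put
$$F_N(\mathbf s)=\frac{\Gamma_N(\mathbf s)}{\prod_jg_N(d(s_j,t_j))},\qquad F_{\sigma,\kappa}(\mathbf s)=\int\prod_jR(s_j,t_j)^{1/2}\,\mathrm d\nu_{\sigma,\kappa},$$
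$$\varepsilon_N(\sigma,\kappa)=\max_{k\le12}\,\sup_{\mathbb T^{2k}}|F_N-F_{\sigma,\kappa}|.$$

In the physical picture [KS, (13)–(21)], a long line contributes $(b\,\mathcal O/\beta)^{1/2}$. A short line contributes the deterministic zero-temperature solution $G$ of the Schwinger–Dyson equations. All corrections are suppressed by powers. Thus, with $g_N(d)=G(\beta d)$ and $\beta$ proportional to $N$, the *Schwarzian prediction* is that for some $\sigma,\eta>0$,
$$\varepsilon_N(\sigma,0)=O(N^{-\eta}). \tag{1.5}$$
For (1.1), the Schwinger–Dyson equations give $G(t)^2\sim b/t$ with $b^2=3/(2\pi)$.

In the quenched case the prediction also includes the replica-diagonal ansatz, of which we need only a weak form. Let the points lie on up to five copies of $\mathbb T$, and declare different copies to be at distance $1$. Define $\Gamma_N$, up to sign, as the expectation of the product of the corresponding traces. The ansatz is that, for $k\le12$,
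$$|\Gamma_N(\mathbf s)|\le C(\log N)^{-p\iota}\prod_j\big(1+\beta d(s_j,t_j)\big)^{-1/2}, \tag{1.6}$$
where $\iota=1$ if some line joins two different copies, and $\iota=0$ otherwise. **All quenched statements below assume (1.6).** The annealed statements do not use it.

**Theorem 1.** *Fix any normalisation, and let $\kappa_*=\pi^2b^4/2$. For all $\sigma>0$ and $0\le\kappa<\kappa_*$,*
$$\varepsilon_N(\sigma,\kappa)>(\log N)^{-p}\qquad\text{for all sufficiently large }N.$$
*In particular, the Schwarzian prediction is false for every choice of $\sigma$, $b$ and $g_N$. For the Schwinger–Dyson amplitude, $\kappa_*=9/8$.*

Under a weak tightness condition, the failure is of order one and occurs at macroscopic separations. Let $\varpi(r)=\log^{-p}(2+1/r)$.

**Definition 2.** The correlation functions are *regular* if, for $k\le12$,
$$|F_N|\le C,\qquad|F_N(\mathbf s)-F_N(\mathbf s')|\le C\,\varpi\big(|\mathbf s-\mathbf s'|+1/N\big).$$

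**Theorem 2.** *Suppose that the correlation functions are regular. Suppose also that $F_N\to F_{\sigma,\kappa}$ at all configurations of distinct points, for $k\le12$. Then $\kappa\ge\kappa_*$.*

**Remark 3.** We do not prove regularity, or that any scaling limit exists. Pointwise convergence to the Schwarzian theory therefore remains logically possible, but only if regularity fails (or, in the quenched case, (1.6)). We make no claim about interaction orders $q\ge6$.

**Remark 4.** We conjecture that the bound is attained, so that the true limit is $\nu_{\sigma,9/8}$. Measuring time in the original units adds $\log\beta$ to $u$ in (1.3). Heuristically, the Schwarzian term $\frac32\log\beta$ in the free energy [KS, (17)] should then read $\frac{21}8\log\beta$. Neither statement is proved here.

### 1.3 A reflection inequality for scaling limits

Both theorems follow from an inequality that constrains every regular limit, whether or not it comes from a measure. Suppose that $F_N\to F$. Define a linear functional on polynomials of degree at most six in the symbols $\mathcal O(s,t)$ by
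$$\Big\langle\prod_j\mathcal O(s_j,t_j)\Big\rangle=\frac{F(\mathbf s,\mathbf s)}{\prod_jd(s_j,t_j)}.$$
Here $(\mathbf s,\mathbf s)$ means that each line is doubled. If $F=F_{\sigma,\kappa}$, this is the expectation under $\nu_{\sigma,\kappa}$.

Let $W=[0,\frac12]$, and let a bar denote the reflection $s\mapsto-s$ of all points. For $\tau\notin W$, define the renormalised triangle
$$\Theta(\tau)=\int_W\int_{\mathbb T}\Big(\mathbf 1_W(t)\,\mathcal O(\tau,s)\mathcal O(s,t)\mathcal O(t,\tau)-\frac{\mathcal O(\tau,s)^2}{d(s,t)}\Big)\,\mathrm dt\,\mathrm ds. \tag{1.7}$$
When $\Theta(\tau)$ appears inside $\langle\cdot\rangle$, the integrals are taken last.

**Theorem 3.** *Suppose that the correlation functions are regular and converge pointwise. Let $X=\sum_ia_i\mathcal O(s_i,t_i)$ be a finite real combination, with $s_i\ne t_i$ in the interior of $W$. Let $w$ be a finite signed measure with compact support in $\mathbb T\setminus W$, let $\theta\in\mathbb R$, and set $\Theta=\int\Theta(\tau)\,w(\mathrm d\tau)-\theta$. Then*
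$$|\langle X\Theta\rangle|^2\le\langle X\bar X\rangle\Big(\langle\Theta\bar\Theta\rangle+\frac{16}{b^4}\iint\langle\mathcal O(\bar\tau,\tau')^2\rangle\,w(\mathrm d\tau)w(\mathrm d\tau')\Big). \tag{1.8}$$

In the Schwarzian theory, a chord can be slid along the circle without changing its correlation with another chord that it does not meet. So $\langle X\bar X\rangle=0$ when $X$ is the difference of two translates. However, the counterterm in (1.7) is not reparametrisation covariant, and this makes $\langle X\Theta\rangle\ne0$. Section 4 makes the comparison quantitative.

### 1.4 Related literature

The global spectral law of the SYK model was obtained in [FTW]. The free energy was obtained in [GPSZ] at high temperature, and in [He] at every fixed temperature, together with the spectral edge. These leading-order results are compatible with ours, as is the usual large $N$ analysis at fixed $\beta$.

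The logarithm special to $q=4$ is known in physics. It underlies the glass scale $e^{-\sqrt N}$ of [GPS] and the instabilities under added four-fermion terms in [BJ+]. Non-local reparametrisation actions also appear in [MSY] and [Mi], where they come from additional operators of dimension below $3/2$. The non-local correction found in [KS] has size $N/\beta^2$ and vanishes in our regime. We are not aware of an earlier statement that the unperturbed model (1.1) has a non-local term of order one.

The proof uses several standard tools: reflection positivity, the isometry formula for Skorokhod integrals, Weinberg's power counting and Nelson's estimate. Gaussian creation and annihilation operators were applied to the SYK spectral edge by Basu, Kothari and Midha, see [He]. Lemma 7 is a rigorous form of the Liouville quantum mechanics of [BAK].

### 1.5 Preliminaries and notation

We write $\mathsf P$ and $\mathsf E$ for the normalised Schwarzian measure and its expectation, and $\mathcal Z$ for the mass of $\mathscr M_{\sigma^2}$. A family of random variables is $O_*(\epsilon)$ if its $L^m(\mathsf P)$ norm is $O(\epsilon)$ for every $m<\infty$.

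We use two results of [Lo, Section 1.2]. First, $\mathsf E\exp(8\mathcal O(s,t)/\sigma^2)<\infty$ for $s\ne t$. Second, suppose that $n$ non-crossing chords, possibly with common endpoints, cut the disc into domains $D_0,\dots,D_n$. Suppose that the $j$th chord separates $D_{j-1}$ from $D_j$, and that $D_j$ meets the circle in total length $a_j>0$. Then for integers $l_j\ge1$,
$$\mathcal Z\,\mathsf E\prod_{j=1}^n\mathcal O_j^{\,l_j}=\int_{\mathbb R_+^{n+1}}\prod_{j=1}^nM_{l_j}(k_{j-1},k_j)\prod_{j=0}^ne^{-a_j\sigma^2k_j^2/2}\varrho(\mathrm dk_j), \tag{1.9}$$
where
$$\varrho(\mathrm dk)=2k\sinh(2\pi k)\,\mathrm dk,\qquad M_l(k,k')=\Big(\frac{\sigma^2}2\Big)^l\,\frac{\prod_{\pm,\pm}\Gamma(\frac l2\pm ik\pm ik')}{2\pi^2\Gamma(l)}.$$
Because of the exponential moments, (1.9) determines the joint law of the $\mathcal O_j$ weighted by $\prod_j\mathcal O_j$. Hence it determines the joint law itself.

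For a base point $\tau$, put $f(s)=-\pi\phi'(\tau)\cot\pi(\phi(s)-\phi(\tau))$ and $\xi=\log f'$. Direct calculation from (1.2) gives, for $s<t$ in $(\tau,\tau+1)$,
$$e^{\xi_s}=\mathcal O(\tau,s)^2,\qquad\mathcal O(s,t)=\frac{e^{(\xi_s+\xi_t)/2}}{\int_s^te^\xi}. \tag{1.10}$$
In particular, the function $\mathcal O(\tau,\cdot)$ determines $\phi$ modulo $\mathrm{PSL}(2,\mathbb R)$.

## 2 The reflection inequality

In this section we prove Theorem 3. Put $Q_N(s,t)=(\beta/b)\,g_N(d(s,t))^2$, and define
$$\Big\langle\prod_{j=1}^k\mathcal O(s_j,t_j)\Big\rangle_N=(\beta/b)^k\,\Gamma_N(\mathbf s,\mathbf s)=F_N(\mathbf s,\mathbf s)\prod_jQ_N(s_j,t_j).$$
By Definitions 1 and 2, $Q_N\le C/(d+1/N)$, $Q_N\to1/d$, and for $k\le 12$,
$$(\beta/b)^{k/2}|\Gamma_N(\mathbf s)|\le C\prod_{j=1}^k\big(|s_j-t_j|+1/N\big)^{-1/2}. \tag{2.1}$$
Let $\Theta_N$ be $\Theta$ with $1/d(s,t)$ replaced by $Q_N(s,t)$ in (1.7).

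**Proposition 5.** *There are vectors $U,V$ in a Hilbert space, all depending on $N$, such that*
$$\|U\|^2=\langle X\bar X\rangle_N+o(1),\qquad(U,V)=\langle X\Theta_N\rangle_N+o(1),$$
$$\|V\|^2=\langle\Theta_N\bar\Theta_N\rangle_N+\frac{16}{b^4}\iint\langle\mathcal O(\bar\tau,\tau')^2\rangle_N\,w(\mathrm d\tau)w(\mathrm d\tau')+o(1).$$

We first deduce the theorem.

*Proof of Theorem 3.* By the Cauchy–Schwarz inequality, it suffices to pass to the limit in these expressions. The integrands converge pointwise, so we only need to dominate them.

The part of $\Theta_N(\tau)$ with $t\notin W$ is harmless, since $1/d$ is integrable on $W\times(\mathbb T\setminus W)$. For $t\in W$, the integrand is $Q_N(s,t)\,[J(s,t)-J(s,s)]$, where
$$J(s,t)=\mathcal O(\tau,s)\mathcal O(s,t)\mathcal O(t,\tau)/Q_N(s,t).$$
Here we used that a line of length zero can be erased from $F_N$, because $\psi_j^2=1$ and $g_N(0)=1$.

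The lines ending at $\tau$ have length bounded below, so on them $Q_N=1/d+O(\log^{-p}N)$. By regularity, the correlations of $J(s,t)$ with $X$ or with $\bar J(s',t')$ are therefore bounded, and have modulus of continuity $C\varpi(\cdot+1/N)$. A mixed difference in $t$ and $t'$ is bounded by the smaller of the two moduli, and hence by their geometric mean. So each factor $\Theta_N$ contributes at most
$$C\,\frac{\varpi(r+1/N)^{1/2}}{r+1/N}\le C'\,\frac{\varpi(r)^{1/2}}r,\qquad r=|s-t|.$$
This is integrable because $p>2$. ∎

### 2.1 The test vectors

Consider square-integrable matrix-valued functions of $x$, with inner product $(A,B)=\mathbb E\operatorname{tr}(AB^*)$. For Hermitian matrices $A_j$ placed at times $0\le s_1\le\dots\le s_n\le\frac12$, write
$$[A_1(s_1)\cdots A_n(s_n)]=\rho^{s_1}A_1\rho^{s_2-s_1}\cdots A_n\rho^{1/2-s_n}.$$
Matrices inside such a bracket are always ordered by time. The inner product of two brackets is a trace around the whole circle, with the second bracket reflected into $\bar W$.

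For a pair $\mathbf i=\{i_1<i_2\}$, let $P_{\mathbf i}=\sqrt{-1}\,\psi_{i_1}\psi_{i_2}$. These are Hermitian involutions, and they commute for disjoint pairs. So if several disjoint pairs each occur twice in a trace, its expectation is $\Gamma_N$ with doubled lines, with sign $+$.

Let $\lambda=\beta N^{-3/2}$, so that $\lambda^2\asymp1/N$. For disjoint $\mathbf i,\mathbf j$, let $\partial_{\mathbf{ij}}=\pm\partial/\partial x_{\mathbf i\cup\mathbf j}$, with the sign chosen so that $\partial_{\mathbf{ij}}(-\beta H)=\lambda P_{\mathbf i}P_{\mathbf j}$. In the annealed case, Duhamel's formula gives
$$\partial_{\mathbf{ij}}[\,\cdots]=\lambda\int_W[\,\cdots(P_{\mathbf i}P_{\mathbf j})(s)]\,\mathrm ds. \tag{2.2}$$

Let $\partial^*_{\mathbf{ij}}$ be the Gaussian adjoint. The commutator $[\partial_{\mathbf{ij}},\partial^*_{\mathbf i'\mathbf j'}]$ is $\pm1$ if $\mathbf i\cup\mathbf j=\mathbf i'\cup\mathbf j'$, and $0$ otherwise. It is $+1$ if $\{\mathbf i,\mathbf j\}=\{\mathbf i',\mathbf j'\}$. All functions below have derivatives of at most exponential growth, so integration by parts is justified.

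Set aside $\lfloor\sqrt N\rfloor$ disjoint pairs $\mathbf p$. Let $(\mathbf i,\mathbf j,\mathbf k)$ range over ordered triples of disjoint pairs of the remaining indices. There are $n_3\sim N^6/8$ such triples. Write $\mathrm{Av}$ for the average over labels, and put $c_N=\int_{\mathbb T}Q_N(0,t)\,\mathrm dt=O(\log N)$. Define
$$U=\frac\beta b\,\mathrm{Av}\sum_ia_i[P_{\mathbf p}(s_i)P_{\mathbf p}(t_i)],\qquad T_{\mathbf{ij}}=\int[(P_{\mathbf i}P_{\mathbf j})(\bar\tau)]\,w(\mathrm d\tau),$$
$$V=\frac{(\beta/b)^3}{\lambda^2}\,\mathrm{Av}\,\partial^*_{\mathbf{ik}}\partial^*_{\mathbf{jk}}T_{\mathbf{ij}}-c_N\frac{(\beta/b)^2}{\lambda}\,\mathrm{Av}\,\partial^*_{\mathbf{ij}}T_{\mathbf{ij}}-\theta\rho^{1/2}. \tag{2.3}$$

In $\|V\|^2$, an index can occur four times. The next lemma reduces such terms to $\Gamma_N$.

**Lemma 6.** *Fix the positions and the order of $2k\le 2N$ Majorana matrices in a trace, or in a product of traces. As a function of their indices, the expectation equals $\sum_\pi\pm\Gamma_N(\pi)\,\delta_\pi$. The sum is over pairings $\pi$ of the $2k$ positions, and $\Gamma_N(\pi)$ has the pairs of $\pi$ as its lines. The factor $\delta_\pi$ is the indicator that paired indices agree.*

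*Proof.* For $O\in O(N)$, the matrices $\sum_jO_{ij}\psi_j$ are simultaneously unitarily equivalent to the $\psi_i$, since $N$ is even. Substituting them into (1.1) preserves the law of $H$. The expectation is therefore an $O(N)$-invariant tensor. By the first fundamental theorem of invariant theory [We], it is a linear combination of the $\delta_\pi$. To find the coefficient of $\delta_\pi$, give different indices to different pairs of $\pi$. ∎

### 2.2 Inner products: Proof of Proposition 5

We treat the annealed case in Steps 1–4.

**Step 1. The terms involving $U$.** In $\|U\|^2$, each term with $\mathbf p\ne\mathbf p'$ equals $\langle X\bar X\rangle_N$. The terms with $\mathbf p=\mathbf p'$ are bounded, by Lemma 6 and (2.1), because all their lines join distinct fixed points. They form a fraction $O(N^{-1/2})$ of all terms.

In $(U,V)$, move the adjoints onto $U$ and apply (2.2). The first term of (2.3) places $P_{\mathbf i}P_{\mathbf k}$ at $s$, $P_{\mathbf j}P_{\mathbf k}$ at $t$, and $P_{\mathbf i}P_{\mathbf j}$ at $\tau$. This is the triangle in (1.7). The second term gives the counterterm. Hence $(U,V)=\langle X\Theta_N\rangle_N$ exactly. The same calculation handles the terms of $\|V\|^2$ that involve $\theta$.

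For the rest of $\|V\|^2$, give primed labels to the second factor and commute all derivatives past all adjoints. Each adjoint is then either *contracted* with one from the other factor, or acts on the other factor as a derivative. In the latter case it creates a *free* vertex through (2.2). There are also two *fixed* vertices, at $\bar\tau$ and $\tau'$. Each fixed vertex is at distance at least $\delta=\operatorname{dist}(\operatorname{supp}w,W)$ from the opposite half circle.

Call a set $B$ of vertices a *cluster* if its points can simultaneously be at mutual distances less than $\delta$. For a given pairing, let $e(B)$ be the number of lines inside $B$, and let
$$\omega=\max\sum_B\big(\tfrac12e(B)-|B|+1\big), \tag{2.4}$$
where the maximum is over partitions of the vertices into clusters. By Lemma 12 in the appendix, the integral of the right-hand side of (2.1) over the free vertices is $O(N^\omega\log^6N)$.

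**Step 2. No contraction.** Apply Lemma 6. Let $\pi_0$ be the pairing that joins the two occurrences of each formal index. Its graph has an unprimed and a primed component, and it contributes exactly the corresponding part of $\langle\Theta_N\bar\Theta_N\rangle_N$.

Indices within a component are distinct. So any other contributing pairing arises from $\pi_0$ by $r\ge1$ *switches*. A switch identifies an unprimed index with a primed one, and replaces their two lines by two lines joining the components. Only a fraction $O(N^{-r})$ of the labels contributes to such a pairing.

The only lines of $\pi_0$ that can lie inside a cluster are the double lines between the two free vertices of a triangle. Thus for $\pi_0$, each summand in (2.4) is at most $0$. It is at most $-1$ if $B$ meets both components. The $2r$ new lines can lie only in clusters of the latter kind, so $\omega\le r-1$. These pairings therefore contribute $O(N^{-1}\log^8N)$, including the factors $c_N$.

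**Step 3. Two contractions.** This requires $\{\mathbf i\cup\mathbf k,\mathbf j\cup\mathbf k\}=\{\mathbf i'\cup\mathbf k',\mathbf j'\cup\mathbf k'\}$. Equivalently, $\mathbf k=\mathbf k'$ and $\{\mathbf i,\mathbf j\}=\{\mathbf i',\mathbf j'\}$, which holds for a fraction $2/n_3$ of the labels. Both commutators are then $+1$. The contribution is $\iint\langle\mathcal O(\bar\tau,\tau')^2\rangle_N\,w(\mathrm d\tau)w(\mathrm d\tau')$ multiplied by
$$\frac{(\beta/b)^6}{\lambda^4}\cdot\frac2{n_3}\cdot\Big(\frac b\beta\Big)^2=\frac{2N^6}{b^4n_3}\longrightarrow\frac{16}{b^4}.$$

**Step 4. One contraction.** Compared with Step 2, four indices are constrained, two derivatives are missing, and there are four fewer lines. These give a prefactor
$$O(N^{-4}\cdot\lambda^{-2}\cdot\beta^2)=O(N^{-1}).$$

After the contracted indices are identified, each formal index again occurs twice, which defines $\pi_0$. Each half circle has at most one free vertex, so clusters have at most two vertices. Each free vertex has two of its four lines going to the fixed vertex in the opposite half. So a cluster contains at most two lines of $\pi_0$, and $\omega=0$ for $\pi_0$.

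A switch raises $\omega$ by at most $1$ and costs a factor $1/N$. The total contribution is again $O(N^{-1}\log^8N)$.

**Step 5. The quenched case.** Derivatives now also act on the factor $(\operatorname{tr}e^{-\beta H})^{-1/2}$ in each bracket. This produces finitely many extra terms. They have the same form as before, up to constants, except that some free vertices lie on additional copies of the circle. At most five copies occur.

By (1.6), the bound (2.1) still holds. So the error estimates of Steps 2 and 4 are unchanged. It remains to consider the pairing $\pi_0$ in an extra term without contractions. Every component containing a free vertex also contains a fixed one, so some line joins different copies. This gains a factor $(\log N)^{-p}$.

Each of the at most two such components costs $O(\log N)$, through its short double line or through $c_N$. The extra terms are therefore $O(\log^{2-p}N)=o(1)$. ∎

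## 3 The deformed Schwarzian measures

In this section we describe the local behaviour of the Schwarzian measure, prove that it is invariant under flipping an arc, and construct $\nu_{\sigma,\kappa}$.

### 3.1 Comparison with Brownian motion

**Lemma 7.** *Let $I$ be a closed arc that does not contain the base point $\tau$. Under $\mathsf P$, the law of the increments of $\xi$ on $I$ has a bounded density with respect to Wiener measure with variance $\sigma^2$.*

*Proof.* Let $e_k(x)=\frac{\sqrt2}\pi K_{2ik}(4e^{x/2}/\sigma^2)$. By the Kontorovich–Lebedev transform, these functions define a unitary map $L^2(\mathbb R)\to L^2(\varrho)$. The heat kernel of $-\frac{\sigma^2}2\partial_x^2+\frac2{\sigma^2}e^x$ is
$$p_a(x,y)=\int e^{-a\sigma^2k^2/2}e_k(x)e_k(y)\,\varrho(\mathrm dk),$$
see [MY]. Put $h_a=\int e^{-a\sigma^2k^2/2}e_k\,\varrho(\mathrm dk)$, which lies in $L^2(\mathbb R)$. By [GR, 6.576.4],
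$$\int e_k(x)\,e_{k'}(x)\,e^{lx/2}\,\mathrm dx=M_l(k,k').$$

Apply (1.9) to chords $(\tau,s_1),\dots,(\tau,s_n)$. It says that $\mathsf E\prod_je^{l_j\xi_{s_j}/2}$ is the corresponding moment of the density
$$\mathcal Z^{-1}h_{a_0}(x_1)\,p_{a_1}(x_1,x_2)\cdots p_{a_{n-1}}(x_{n-1},x_n)\,h_{a_n}(x_n).$$
Since $|e_k|\le e_0$, this density is bounded in modulus by $C\prod_je_0(x_j)^2$. That bound justifies the use of Fubini's theorem. After weighting by $\prod_j e^{x_j/2}$, it also gives exponential moments in the variables $e^{x_j/2}$. So this is the density of $(\xi_{s_j})_j$.

Write $I=[\alpha,\alpha']$. By the Feynman–Kac formula, $\xi|_I$ is Brownian motion with Lebesgue initial distribution, weighted by
$$\mathcal Z^{-1}h_a(\xi_\alpha)\,h_{a'}(\xi_{\alpha'})\exp\Big(-\frac2{\sigma^2}\int_Ie^\xi\Big)$$
for some $a,a'>0$. The integral of this weight over the initial value is at most $\mathcal Z^{-1}\|h_a\|_2\|h_{a'}\|_2$. ∎

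Fix $\gamma=15/32$, and let
$$\mathcal N=1+\sup_{s,t,t'}\frac{|\log R(s,t)-\log R(s,t')|}{|t-t'|^\gamma}.$$
Note that $|\log R(s,t)|\le\mathcal N|s-t|^\gamma$. From now on, $\phi$ denotes the representative that fixes the three points $t_1,t_2,t_3=\frac16,\frac12,\frac56$, and $\eta=\log\phi'$.

**Lemma 8.** *We have $\mathsf Ee^{m\mathcal N}<\infty$ for all $m$, and $|\eta|\le C\mathcal N$. On a closed arc that does not contain the base point, $\xi-\eta$ is Lipschitz with constant $e^{C\mathcal N}$.*

*Proof.* On an arc of length $3/4$, (1.10) gives
$$\log R(s,t)=\log\frac{d(s,t)}{|t-s|}+\frac{\xi_s+\xi_t}2-\log\int_0^1e^{\xi_{s+r(t-s)}}\,\mathrm dr,$$
with $t-s$ measured along the arc. So $\mathcal N$ is at most a constant times one plus the $\gamma$-Hölder seminorms of $\xi$ on finitely many such arcs. These seminorms have Gaussian tails by Lemma 7.

The relations $R(t_i,t_j)^2=\phi'(t_i)\phi'(t_j)$ give $|\eta(t_i)|\le C\mathcal N$. Since $\sum_i\sin^2\pi(x-t_i)=\frac32$ for all $x$, (1.2) also gives
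$$\frac1{\phi'(s)}=\sum_i\frac23\sin^2\pi(s-t_i)\,\frac{\phi'(t_i)}{R(s,t_i)^2}.$$
This is a convex combination, so $|\eta|\le C\mathcal N$. Finally, $\xi_s-\eta_s=\mathrm{const}-2\log|\sin\pi(\phi(s)-\phi(\tau))|$, which gives the Lipschitz bound. ∎

### 3.2 Flipping an arc

Let $A=[\alpha,\alpha']$ be an arc, and write $s^*=\alpha+\alpha'-s$. Define $\phi^A=\phi$ outside $A$, and $\phi^A(s)=\mu(\phi(s^*))$ on $A$. Here $\mu$ is the orientation-reversing Möbius map that exchanges $\phi(\alpha)$ and $\phi(\alpha')$ and makes $\phi^A$ continuously differentiable.

There is exactly one such map. In a projective coordinate in which $\phi(A)=[0,1]$, the candidates are the involutions $y\mapsto(1-y)/(1+cy)$ with $c>-1$. Their derivatives at the two endpoints are reciprocal, so the two matching conditions coincide.

The flip is an involution, it commutes with the $\mathrm{PSL}(2,\mathbb R)$-action, and flips of disjoint arcs commute. For a functional $Y$, we write $Y^A(\phi)=Y(\phi^A)$. Then $\mathcal O^A(s,t)=\mathcal O(s^*,t^*)$ for $s,t\in A$, while $\mathcal O^A(s,t)=\mathcal O(s,t)$ if neither point is interior to $A$.

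**Lemma 9.** *The measure $\mathsf P$ is invariant under $\phi\mapsto\phi^A$.*

*Proof.* Take a finite fan of chords from $\alpha$ that includes $(\alpha,\alpha')$. Its cross-ratios for $\phi^A$ are those of $\phi$ for the diagram in which the chords over $A$ are mirrored. Both diagrams are chains of domains with the same lengths $a_j$.

By (1.9), the processes $\mathcal O^A(\alpha,\cdot)$ and $\mathcal O(\alpha,\cdot)$ therefore have the same law. By (1.10), they determine $\phi^A$ and $\phi$ modulo $\mathrm{PSL}(2,\mathbb R)$. ∎

### 3.3 Construction of the measures

For smooth $u$, we have
$$\sum_n|n||\hat u_n|^2=\frac14\iint\frac{(u(x)-u(y))^2}{\sin^2\pi(x-y)}\,\mathrm dx\,\mathrm dy.$$
Substituting $x=\phi(s)$ and $y=\phi(t)$ in (1.3) leads to the regularisation
$$\mathcal I_\epsilon=-\int_{\mathbb T}\eta\,\phi'+\frac1{8\pi^2}\iint_{|s-t|>\epsilon}(\eta_s-\eta_t)^2\,\mathcal O(s,t)^2\,\mathrm ds\,\mathrm dt-\frac{\sigma^2}{4\pi^2}\log\frac1\epsilon. \tag{3.1}$$

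**Proposition 10.** *There is a random variable $\mathcal I$ with $\mathcal I-\mathcal I_\epsilon=O_*(\epsilon^{1/4})$. Moreover, $\mathsf Ee^{-\kappa\mathcal I}<\infty$ for all $\kappa\ge0$.*

*Proof.* Split $\mathbb T$ into short arcs $I$, and choose a base point opposite each. For $s\in I$ and small $r=t-s$, Lemma 8 gives
$$\big|(\eta_s-\eta_t)^2\mathcal O(s,t)^2-(\xi_s-\xi_t)^2/r^2\big|\le e^{C\mathcal N}|r|^{3\gamma-2}.$$

For Brownian motion, $\int_I((\xi_{s+r}-\xi_s)^2-\sigma^2|r|)\,\mathrm ds$ lies in the second Wiener chaos and has variance $O(|r|^3)$. By Lemma 7, it is $O_*(|r|^{3/2})$ under $\mathsf P$. Integrating over $\epsilon'<|r|<\epsilon$ gives
$$\mathcal I_{\epsilon'}-\mathcal I_\epsilon=O_*(\epsilon^{3\gamma-1}+\epsilon^{1/2}),$$
which proves the first claim.

The double integral in (3.1) is non-negative, so $\mathcal I_\epsilon\ge-C\mathcal N-C\log(1/\epsilon)$. Hence, for a suitable $C'$ and every $m$,
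$$\mathsf P\big(\mathcal I<-C'\log\tfrac1\epsilon\big)\le\mathsf P\big(\mathcal N>\log\tfrac1\epsilon\big)+\mathsf P\big(|\mathcal I-\mathcal I_\epsilon|>1\big)=O(\epsilon^m).$$
This proves the second claim. ∎

We define $\nu_{\sigma,\kappa}$ by its density $D=e^{-\kappa\mathcal I}/\mathsf Ee^{-\kappa\mathcal I}$, which lies in every $L^m(\mathsf P)$. By Lemma 8, the functions $F_{\sigma,\kappa}$ are bounded and $\gamma$-Hölder continuous.

## 4 Testing the inequality

In this section we evaluate (1.8) for $\nu_{\sigma,\kappa}$, using observables in a small neighbourhood of the reflection point $0$.

Define $\zeta$ on $[1,3]$ by $\zeta(r)=\frac{\sigma^2}2(r-1)(r-2)$ for $r\le2$, and $\zeta(4-r)=-\zeta(r)$. Set
$$S=\iint\frac{\zeta(r)\zeta(r')}{(r+r')^2}\,\mathrm dr\,\mathrm dr'=\int_0^\infty k\Big(\int\zeta(r)e^{-kr}\,\mathrm dr\Big)^2\mathrm dk>0.$$
For small $\ell>0$, take
$$X=\ell\,\mathcal O(\ell,2\ell)-\ell\,\mathcal O(2\ell,3\ell).$$
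Let $w$ be the image of $\zeta(r)\,\mathrm dr$ under $r\mapsto-\ell r$. Choose $\theta$ so that $\Theta$ vanishes at $\phi=\mathrm{id}$.

**Proposition 11.** *Under $\nu_{\sigma,\kappa}$, as $\ell\to0$,*
$$\langle X\Theta\rangle\to-2S,\qquad\ell^{-2}\langle X\bar X\rangle\to\frac{\kappa S}{2\pi^2},\qquad\ell^2\langle\Theta\bar\Theta\rangle\to0,$$
$$\ell^2\iint\langle\mathcal O(\bar\tau,\tau')^2\rangle\,w(\mathrm d\tau)w(\mathrm d\tau')\to S.$$

### 4.1 Proof of Theorems 1 and 2

*Proof of Theorem 2.* Configurations of distinct points are dense, and $F_{\sigma,\kappa}$ is continuous. So regularity implies that $F_N\to F_{\sigma,\kappa}$ everywhere. Apply Theorem 3 and let $\ell\to0$. By Proposition 11,
$$4S^2\le\frac{\kappa S}{2\pi^2}\cdot\frac{16S}{b^4}.$$
Since $S>0$, this gives $\kappa\ge\pi^2b^4/2$. ∎

*Proof of Theorem 1.* Suppose that $\varepsilon_N(\sigma,\kappa)\le(\log N)^{-p}$ along a subsequence. The function $F_{\sigma,\kappa}$ is bounded and Hölder continuous, so the correlation functions are regular along this subsequence. Theorem 2 then gives $\kappa\ge\kappa_*$, a contradiction. ∎

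### 4.2 Short distances: Proof of Proposition 11

Let $A=[\ell,3\ell]$. Write $\Delta Z=Z^A-Z$, and define $\bar\Delta$ in the same way using $\bar A$. With $Y=\ell\,\mathcal O(\ell,2\ell)-1$, we have $X=Y-Y^A$. Lemma 9 then gives
$$\mathsf E[XZ]=-\mathsf E[Y\Delta Z], \tag{4.1}$$
and the same identity holds with bars.

Write $\phi^A=\phi\circ\chi^{-1}$ and $v=\log\chi'$, so that $v$ is supported on $A$. Define $\bar v$ on $\bar A$ in the same way.

**Step 1. The triangle.** By Lemma 8, the integrals in (1.7) converge absolutely in every $L^m$. So they may be exchanged with expectations.

Use the base point $\tau$, and shift $f$ so that $f(W)=[0,\Lambda]$. By (1.10), the triangle in (1.7) equals $f'(s)f'(t)/|f(t)-f(s)|$. Compute the inner integral by removing $|t-s|<\epsilon$ and letting $\epsilon\to0$. The result is
$$f'(s)\big[\log\big(f(s)(\Lambda-f(s))\big)-2\log f'(s)+c_0\big],$$
where $c_0$ is an absolute constant. Therefore
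$$\Theta(\tau)=2\Lambda\log\Lambda+(c_0-2)\Lambda-2\int_Wf'\log f'. \tag{4.2}$$

The last integral equals $\int_0^\Lambda\log f'(f^{-1}(y))\,\mathrm dy$. The flip preserves $\Lambda$, and lowers this integrand by $v(f^{-1}(y))$. Hence
$$\Delta\Theta(\tau)=2\int_A\mathcal O(\tau,s)^2\,v(s)\,\mathrm ds. \tag{4.3}$$

Next, $f'(s)=R(\tau,s)^2/d^2$ with $d=d(\tau,s)\ge c\ell$, and $|\log R(\tau,s)|\le C\mathcal Nd^\gamma$. Comparing (4.2) with its value at the identity gives
$$\Theta=O_*\big(\ell^{\gamma-1}\log(1/\ell)\big)=O_*(\ell^{-2/3}). \tag{4.4}$$
The same bound holds for $\bar\Theta$, which proves the third limit. The fourth limit follows from
$$\mathcal O(-\ell r',\ell r)=\frac{1+O_*(\ell^\gamma)}{\ell(r+r')},\qquad r,r'\in[1,3]. \tag{4.5}$$

**Step 2. The non-local action.** Take $\epsilon=\ell^4$ in (3.1). The flip changes only the parts of the integrals in which $s$ or $t$ lies in $A$. By Lemma 8, these parts are at most
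$$e^{C\mathcal N}\ell\,\epsilon^{2\gamma-1}=e^{C\mathcal N}\ell^{3/4}.$$
By Lemma 9, $\phi^A$ has the same law as $\phi$. Together with Proposition 10, this gives
$$\Delta\mathcal I,\ \bar\Delta\mathcal I=O_*(\ell^{3/4}). \tag{4.6}$$

Only the regions $A\times\bar A$ and $\bar A\times A$ are affected by both flips. Together they contribute
$$\frac14\int_{\phi(A)}\int_{\phi(\bar A)}\frac{(u(x)-u(y))^2}{\sin^2\pi(x-y)}\,\mathrm dy\,\mathrm dx$$
to $\mathcal I_\epsilon$. The two flips add $v\circ\phi^{-1}$ and $\bar v\circ\phi^{-1}$ to $u$. Thus we have the exact identity
$$\Delta\bar\Delta\mathcal I=-\frac1{2\pi^2}\int_A\int_{\bar A}v(s)\,\bar v(t)\,\mathcal O(s,t)^2\,\mathrm dt\,\mathrm ds. \tag{4.7}$$

The density $D$ and its flips lie in every $L^m$. So Taylor's theorem and (4.6) give
$$\Delta D=O_*(\ell^{3/4}),\qquad\Delta\bar\Delta D=-\kappa D\,\Delta\bar\Delta\mathcal I+O_*(\ell^{3/2}). \tag{4.8}$$

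**Step 3. Linearisation.** Now use the base point $\frac12$, and put $B_r=\ell^{-1/2}(\xi_{\ell r}-\xi_0)$ for $|r|\le3$. By Lemma 7, $\sup|B|=O_*(1)$. From (1.10),
$$Y=\ell^{1/2}y+O_*(\ell),\qquad y=\tfrac12(B_1+B_2)-\int_1^2B_r\,\mathrm dr.$$

In the coordinate $f$, we have $\xi^A_s=\xi_{s^*}+\log|\mu'(f(s^*))|$ on $A$. The function $|\mu'|^{-1/2}$ is affine. Moreover, $\log|\mu'|$ equals $\xi_{3\ell}-\xi_\ell$ at $f(\ell)$, and takes the opposite value at $f(3\ell)$. So, uniformly in $r\in[1,3]$,
$$\xi^A_{\ell r}-\xi_0=\ell^{1/2}\big(B_{4-r}+(r-2)(B_3-B_1)\big)+O_*(\ell).$$

Since $f^A\circ\chi=f$, we have $v(s)=\xi_s-\xi^A_{\chi(s)}$. This first gives $\sup|v|=O_*(\ell^{1/2})$, and hence $\sup|\chi(s)-s|=O_*(\ell^{3/2})$. The Hölder continuity of $\xi^A$ then yields
$$v(\ell r)=\ell^{1/2}z_r+O_*(\ell^{3\gamma/2}),\qquad z_r=B_r-B_{4-r}-(r-2)(B_3-B_1).$$
Note that $3\gamma/2>1/2$. The same expansions hold for $\bar Y$ and $\bar v(-\ell r)$, with $B_r$ replaced by $B_{-r}$.

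Under $\nu_{\sigma,\kappa}$, the law of the increments of $\xi$ near $0$ is absolutely continuous with respect to Wiener measure. By reverse martingale convergence and Blumenthal's zero–one law, the law of $B$ converges in total variation to that of a two-sided Brownian motion with variance $\sigma^2$. All moments converge too, because $D$ lies in every $L^m$.

For this Brownian motion, the covariance of $y$ and $B_r$ is $\frac{\sigma^2}2(r-1)(r-2)$ on $[1,2]$, and zero on $[2,3]$. So the covariance of $y$ and $z_r$ is $\zeta(r)$.

**Step 4. The two remaining limits.** By (4.1),
$$\langle X\Theta\rangle=-\mathsf E[YD\,\Delta\Theta]-\mathsf E[Y\Theta^A\Delta D].$$
By (4.4) and (4.8), the second term is $O(\ell^{1/2-2/3+3/4})=o(1)$. By (4.3), (4.5) and Step 3, the first term converges to $-2S$.

Now apply (4.1) on both arcs, and then use (4.7) and (4.8). This gives
$$\langle X\bar X\rangle=\mathsf E[Y\bar Y\,\Delta\bar\Delta D]=\frac\kappa{2\pi^2}\Big\langle Y\bar Y\int_A\int_{\bar A}v\,\bar v\,\mathcal O^2\Big\rangle+O(\ell^{5/2}).$$
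The two halves of the limiting Brownian motion are independent. So by (4.5) and Step 3, the bracket equals $\ell^2(S+o(1))$. ∎

## Appendix A. Power counting

We include the form of Weinberg's estimate that was used in Section 2.2.

**Lemma 12.** *Consider a multigraph without loops on at most six vertices. Two vertices are fixed, at distance at least $\delta$. The others are integrated over subsets of finitely many circles. Then, with $\omega$ as in (2.4),*
$$\int\prod_{\text{lines }e}\big(|e|+1/N\big)^{-1/2}\le CN^\omega\log^6N.$$

*Proof.* For each integer $j$ with $1/N\le2^{-j}<\delta/6$, join the vertices that are within distance $2^{-j}$. Let $\mathcal P_j$ be the resulting partition into components. Its blocks are clusters, and the partitions become finer as $j$ grows. So there are at most $C\log^6N$ possible sequences $(\mathcal P_j)$. Fix one.

A line that lies inside a block for exactly $n$ values of $j$ satisfies $|e|+1/N\ge c2^{-n}$. Hence the integrand is at most
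$$C\prod_j\prod_{B\in\mathcal P_j}2^{e(B)/2}.$$

Choose a forest whose restriction to every block of every $\mathcal P_j$ is a spanning tree of that block, and which has no other edges. Each tree contains at most one fixed vertex. A forest edge that lies inside a block for $n$ values of $j$ has length at most $C2^{-n}$. Integrating from the leaves, the volume of the region is at most
$$C\prod_j\prod_{B\in\mathcal P_j}2^{-(|B|-1)}.$$

The product of the two bounds is at most $C\prod_j2^\omega\le CN^\omega$, since $\omega\ge0$. ∎

## References

- [BAK] D. Bagrets, A. Altland, A. Kamenev. Sachdev–Ye–Kitaev model as Liouville quantum mechanics. arXiv:1607.00694.
- [BJ+] Z. Bi, C.-M. Jian, Y.-Z. You, K. Pawlak, C. Xu. Instability of the non-Fermi liquid state of the Sachdev–Ye–Kitaev model. arXiv:1701.07081.
- [BLW] R. Bauerschmidt, I. Losev, P. Wildemann. Probabilistic definition of the Schwarzian Field Theory. arXiv:2406.17068.
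- [FTW] R. Feng, G. Tian, D. Wei. Spectrum of SYK model. *Peking Math. J.* 2 (2019).
- [GPS] A. Georges, O. Parcollet, S. Sachdev. Quantum fluctuations of a nearly critical Heisenberg spin glass. *Phys. Rev. B* 63 (2001).
- [GPSZ] D. Gamarnik, F. Pernice, A. Schmidhuber, A. Zlokapa. The free energy limit of the SYK model at high temperature. arXiv:2605.02768.
- [GR] I. S. Gradshteyn, I. M. Ryzhik. *Table of Integrals, Series, and Products.* Academic Press.
- [He] Y. He. Free energy and spectral edge of the SYK model. arXiv:2607.18998.
- [KS] A. Kitaev, S. J. Suh. The soft mode in the Sachdev–Ye–Kitaev model and its gravity dual. arXiv:1711.08467.
- [Lo] I. Losev. Probabilistic correlation functions of the Schwarzian Field Theory. arXiv:2406.17071.
- [Mi] A. Milekhin. Non-local reparametrization action in coupled Sachdev–Ye–Kitaev models. arXiv:2102.06647.
- [MS] J. Maldacena, D. Stanford. Remarks on the Sachdev–Ye–Kitaev model. *Phys. Rev. D* 94 (2016).
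- [MSY] J. Maldacena, D. Stanford, Z. Yang. Conformal symmetry and its breaking in two-dimensional nearly anti-de Sitter space. *PTEP* (2016).
- [MTV] T. Mertens, G. Turiaci, H. Verlinde. Solving the Schwarzian via the conformal bootstrap. *JHEP* (2017).
- [MY] H. Matsumoto, M. Yor. Exponential functionals of Brownian motion, I. *Probab. Surveys* 2 (2005).
- [OPS] B. Osgood, R. Phillips, P. Sarnak. Extremals of determinants of Laplacians. *J. Funct. Anal.* 80 (1988).
- [SW] D. Stanford, E. Witten. Fermionic localization of the Schwarzian theory. *JHEP* (2017).
- [We] H. Weyl. *The Classical Groups.* Princeton University Press, 1939.
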